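\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\Xr}{X_{\mathrm r}}
\newcommand{\CR}{C_{\mathrm{Rec}}}
\newcommand{\CB}{C_{\mathrm{Both}}}
\newcommand{\RF}{R_{\mathrm{FB}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}
\title{Feedback to the Transmitter Alone Can Achieve the Cut-Set Bound of the Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give capacity results for relay channels in which the transmitter has feedback and the relay has none. When both channel outputs are fed back, the Gaussian relay channel attains the cut-set bound above an explicit relay power. The critical rate in Cover's problem is then at most the capacity itself, and this is asymptotically exact at low SNR. When only the receiver's output is fed back, a sufficiently slow relay link adds its full rate to the capacity, even if the relay is very noisy. For discrete channels this holds at any positive feedback rate, under a condition that is also necessary whenever the relay hears the transmitter.
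\end{abstract}

\section{Introduction}
We consider the relay channel with feedback to the transmitter. If the receiver's output is fed back to the \emph{relay}, the capacity equals the cut-set bound \cite{CEG}. If only the \emph{transmitter} has feedback, the capacity is an open problem. Achievable rates were derived in \cite{GB,BW,ALB,Wu}. To our knowledge, none of them gives the capacity of a Gaussian relay channel with independent noises and nonzero gains.

Without feedback, the cut-set bound fails in several ways. It is loose for every such Gaussian channel \cite[Thm.~2]{EGN}. For \emph{primitive} relay channels, where the relay has a noiseless link of rate $R_0$ to the receiver, Cover \cite{Cover} asked for the smallest $R_0$ that is as good as an infinite rate. In the symmetric Gaussian case no finite rate suffices \cite{WBO}. At the other extreme, a slow link adds its full rate $R_0$ to the capacity if the relay is suitably stronger than the receiver \cite{Steinberg}. It adds less if the relay is a degraded version of the receiver, as in the binary symmetric and Gaussian cases \cite{Zhang,WO}.

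In this paper we show that feedback to the transmitter can remove each of these losses. We determine the capacity when the relay-to-receiver link is strong (Theorem~\ref{th:strong}) and when it is slow (Corollary~\ref{co:dm} and Theorem~\ref{th:weak}). A new converse (Theorem~\ref{th:conv}) shows that the cut-set bound is not always attained in between. We do not determine the capacity in that intermediate range.

Our Gaussian schemes build on Schalkwijk--Kailath (SK) coding \cite{SK}. The closest earlier works \cite{BW,ALB} combine it with a linear relay and feed back the receiver's output. We instead run the SK recursion for a virtual receiver that sees both outputs. Its estimate is a sum of two terms, one for each output, so the relay has to deliver only one real number. For slow links, we use feedback to send the relay a message that is independent of the receiver's outputs.

Regarding notation, logarithms are natural, $\Cg(x):=\frac12\ln(1+x)$, $x_+:=\max\{x,0\}$, and $A^k:=(A_1,\ldots,A_k)$.

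\section{Channel Model}
A memoryless relay channel $P_{YV|X\Xr}$ has transmitter input $X$, relay input $\Xr$, receiver output $Y$, and relay output $V$. The message $M$ is uniform over $\{1,\ldots,\lfloor e^{nR}\rfloor\}$. At time $t$ the relay sends a function $X_{\mathrm r,t}$ of $V^{t-1}$, and the receiver guesses $M$ from $Y^n$. A rate is achievable if the average error probability can be made to vanish as $n\to\infty$. We consider the two types of encoders
\begin{equation}
X_t=f_t(M,Y^{t-1}),\qquad X_t=f_t(M,Y^{t-1},V^{t-1}),
\end{equation}
and denote their capacities by $\CR$ and $\CB$, respectively.

For finite alphabets we also limit the receiver's feedback to a rate $\RF$. The transmitter then sees, in place of each $Y_t$, a function of $Y^t$ with values in a set $\mathcal F_t$, where $\prod_t|\mathcal F_t|\le e^{n\RF}$. We denote this capacity by $\CR(\RF)$.

A \emph{primitive} relay channel has law $P_{YV|X}$ and no input $\Xr$. Its relay computes from $V^n$ an index $W$ with at most $e^{nR_0}$ values, and the receiver decodes from $(Y^n,W)$.

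The \emph{Gaussian} relay channel is
\begin{subequations}
\begin{align}
Y_t&=\sqrt{S_1}X_t+\sqrt{S_3}X_{\mathrm r,t}+Z_t,\\
V_t&=\sqrt{S_2}X_t+Z_{\mathrm r,t},
\end{align}
\end{subequations}
with $S_1,S_2,S_3>0$ and independent standard Gaussian noises. Each input has expected average power at most $1$. In the primitive version the term $\sqrt{S_3}X_{\mathrm r,t}$ is absent. Throughout,
\[
S:=S_1+S_2.
\]

We need two known bounds \cite{CEG,Kim}. With or without feedback, the capacity is at most the \emph{cut-set bound}
\begin{equation}\label{eq:cs}
\max_{P_{X\Xr}}\min\{I(X\Xr;Y),\,I(X;YV|\Xr)\}.
\end{equation}
For finite alphabets, \emph{partial decode-forward} achieves
\begin{equation}\label{eq:pdf}
\min\{I(X\Xr;Y),\,I(U;V|\Xr)+I(X;Y|U\Xr)\}
\end{equation}
without feedback, for every $P_{UX\Xr}$. For primitive channels, both bounds hold with $\Xr$ constant and with $R_0$ added to the first term.

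For the Gaussian channel, \eqref{eq:cs} is at most $\Cg(S)$, with equality if and only if $S_3\ge S_2$. For its primitive version, the bound is $\min\{\Cg(S_1)+R_0,\Cg(S)\}$.

\section{Main Results}
\begin{Theorem}\label{th:strong}
The Gaussian relay channel has $\CB=\Cg(S)$ whenever
\begin{equation}\label{eq:thr}
S_3\ge S\cdot\min\Big\{\frac{S_2(1+S_2)}{S_1},\,1+S_1\Big\}.
\end{equation}
The Gaussian primitive relay channel has $\CB=\Cg(S)$ whenever $R_0\ge\Cg(S)$.
\end{Theorem}
\begin{proof} See Section~\ref{sec:strong}. \end{proof}

\begin{Remark}
By \cite[Thm.~2]{EGN}, feedback strictly increases the capacity of every channel that satisfies \eqref{eq:thr}. The threshold in \eqref{eq:thr} is at most $(1+S_2)(1+S_2/S_1)$ times the necessary value $S_2$, and this factor tends to $1$ as $S_2\to0$.
\end{Remark}

\begin{Example}
For $(S_1,S_2,S_3)=(10,1,2.2)$ we obtain $\CB=\Cg(11)$. Direct transmission achieves $\Cg(10)$, and Gaussian compress-forward achieves about $\Cg(10.15)$.
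\end{Example}

\begin{Theorem}\label{th:conv}
For the Gaussian primitive relay channel, every rate $0<R\le\CB$ satisfies
\begin{equation}\label{eq:conv}
\frac{(\sqrt{S_1}-\sqrt\eta)_+^2}{2R}+\frac{(\sqrt{S_2}-\sqrt\eta)_+^2}{2R_0+\eta}\le1,
\end{equation}
where $\eta:=S-2R>0$.
\end{Theorem}
\begin{proof} See Section~\ref{sec:conv}. \end{proof}

Let $R_0^*:=\inf\{R_0:\CB=\Cg(S)\}$ be Cover's critical rate when both outputs are fed back.

\begin{Corollary}\label{co:cover}
For all $S_1,S_2>0$ we have $R_0^*\le\Cg(S)$. For fixed $\sigma:=S_1/S\in(0,1)$ and $S\to0$,
\begin{equation}
R_0^*=\big(1-O(\sqrt S)\big)\,\Cg(S).
\end{equation}
\end{Corollary}
\begin{proof}
The upper bound is in Theorem~\ref{th:strong}. For the lower bound, take $R=\Cg(S)$ in \eqref{eq:conv}. Then $\kappa:=\sqrt{\eta/S}\le\sqrt{S/2}$ and $2R\le S$. For small $S$ this gives
\[
\frac{R_0}{\Cg(S)}\ge\frac{2R_0}{S}\ge\frac{(\sqrt{1-\sigma}-\kappa)^2}{1-(\sqrt\sigma-\kappa)^2}-\kappa^2=1-O(\kappa).\qedhere
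\]
\end{proof}
The cut-set bound only requires $R_0^*\ge\Cg(S)-\Cg(S_1)$, which is about $(1-\sigma)\Cg(S)$ at low SNR. It is therefore not tight for all $R_0$, even when both outputs are fed back.

We turn to feedback from the receiver only, and first assume finite alphabets. Fix a pmf $P=P_{X\Xr}$. Let $\varphi(\Xr,X,Y)$ and $\psi(\Xr,X)$ be functions with values in $[-1,1]$ such that
\begin{equation}\label{eq:zero}
\E[\varphi|\Xr,Y]=0,\qquad \E[\psi|\Xr]=0.
\end{equation}
Let $\Phi$ and $\Psi$ be independent and distributed as $\E[\varphi|\Xr,V]$ and $\E[\psi|\Xr,V]$, respectively. Define
\begin{equation}
\Gamma(P):=\sup_{\varphi,\psi}\E[g(\Phi\Psi)],
\end{equation}
where $g(z):=\frac{1+z}2\ln(1+z)+\frac{1-z}2\ln(1-z)$.

\begin{Theorem}\label{th:dm}
Let $L\ge2$ be an integer with $\RF\ge\frac1L\ln|\mathcal Y|$. For every $P$,
\begin{equation}\label{eq:dm}
\CR(\RF)\ge\min\Big\{I(X\Xr;Y),\,I(X;Y|\Xr)+\frac{\Gamma(P)}L\Big\}.
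\end{equation}
For primitive channels, with $\Xr$ constant,
\begin{equation}\label{eq:dmp}
\CR(\RF)\ge I(X;Y)+\min\{R_0,\Gamma(P)/L\}.
\end{equation}
Moreover, $\Gamma(P)>0$ whenever $I(X;V|\Xr)>0$ and $I(X;V|\Xr Y)>0$.
\end{Theorem}
\begin{proof} See Section~\ref{sec:dm}. \end{proof}

\begin{Remark}
If a maximizer $P$ of $I(X\Xr;Y)$ satisfies $I(\Xr;Y)\le\Gamma(P)/L$, then \eqref{eq:dm} meets \eqref{eq:cs} and is the capacity.
\end{Remark}

For a primitive channel, let $C_1:=\max_{P_X}I(X;Y)$. The maximizers form a convex set, so there is a maximizer $P^*$ whose support contains the supports of all others.

\begin{Corollary}\label{co:dm}
Assume $\RF>0$, and assume that $I(X;V)>0$ under $P^*$. The following are equivalent:
\begin{enumerate}
\item $I(X;V|Y)>0$ under $P^*$;
\item $\CR(\RF)=C_1+R_0$ for all sufficiently small $R_0$;
\item the cut-set bound equals $C_1+R_0$ for some $R_0>0$.
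\end{enumerate}
\end{Corollary}
\begin{proof}
The cut-set bound lies between $\CR(\RF)$ and $C_1+R_0$. Hence 1) implies 2) by Theorem~\ref{th:dm}, and 2) implies 3). If 3) holds, then some maximizer of $I(X;Y)$ has $I(X;V|Y)\ge R_0$. So $P_{V|XY}$ depends on $x$ within the support of this maximizer, and thus within the support of $P^*$. This gives 1).
\end{proof}

\begin{Example}
Let $X\in\{\pm1\}$ reach $Y$ and $V$ through independent binary symmetric channels with crossover probabilities $p_1,p_2\in(0,\frac12)$. Take $X$ uniform, $\psi=X$, and
\[
\varphi=\frac{X-(1-2p_1)Y}{2-2p_1}.
\]
Then $|\Phi\Psi|=2p_1(1-2p_2)^2$, and so $\CR=C_1+R_0$ for all
\[
R_0\le\tfrac12\, g\big(2p_1(1-2p_2)^2\big).
\]
For $p_2\ge p_1$, the no-feedback capacity is smaller than $C_1+R_0$ for every $R_0>0$ \cite{Zhang}.
\end{Example}

\begin{Theorem}\label{th:weak}
Let $\lambda$ be the larger root of
\begin{equation}\label{eq:lam}
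(1+S_1)\lambda+1/\lambda=2+S_1+S_1S_2,
\end{equation}
and let $r:=\frac12\ln\frac{1+S_2}{\lambda}$. Then $r>0$, and the Gaussian primitive relay channel has
\begin{equation}
\CR=\Cg(S_1)+R_0\qquad\text{for all }R_0\le r.
\end{equation}
\end{Theorem}
\begin{proof} See Section~\ref{sec:weak}. \end{proof}
For $S_1=S_2$, the bound in \cite{WO} shows that the no-feedback capacity is strictly smaller for every $R_0>0$. For example, $S_1=S_2=1$ gives $r\approx0.114$ bits.

\section{Proof of Theorem~\ref{th:strong}}\label{sec:strong}
The converse is the cut-set bound. For achievability, let $a:=\sqrt{1+S}$ and fix $R<R'<\ln a=\Cg(S)$.

\subsection{The transmitter}
Map the message to one of $\lfloor e^{nR}\rfloor$ equally spaced points $\Theta$, with $\E[\Theta]=0$ and $\E[\Theta^2]=1$. Then $|\Theta|\le\sqrt3$, and neighboring points are more than $2e^{-nR}$ apart. It thus suffices that the receiver estimates $\Theta$ to within $e^{-nR}$ with probability tending to $1$.

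Let $Y'_t:=\sqrt{S_1}X_t+Z_t$. The transmitter can compute $Y_t'$ from $Y_t$, because $X_{\mathrm r,t}$ is a function of $V^{t-1}$. It sends $X_1=\Theta$ and
\begin{align}
X_{t+1}&=aX_t-\big(\sqrt{S_1}Y'_t+\sqrt{S_2}V_t\big)/a\label{eq:sk1}\\
&=\big(X_t-\sqrt{S_1}Z_t-\sqrt{S_2}Z_{\mathrm r,t}\big)/a.\label{eq:sk2}
\end{align}
By \eqref{eq:sk2} and induction, $\E[X_t^2]=1$ for all $t$. Also, $\E[X_{t+1}V_t]=0$, and $\E[X_{t+1}V_k]=\E[X_tV_k]/a$ for $k<t$. Hence $V_1,V_2,\ldots$ are uncorrelated, each with mean $0$ and variance $1+S_2$.

Multiplying \eqref{eq:sk1} by $a^{-t}$ and summing over $t$ gives
\begin{equation}\label{eq:split}
\Theta=T_1+T_2+a^{-n}X_{n+1},
\end{equation}
where
\[
T_1:=\sqrt{S_1}\sum_{t=1}^n\frac{Y_t'}{a^{t+1}},\qquad T_2:=\sqrt{S_2}\sum_{t=1}^n\frac{V_t}{a^{t+1}}.
\]

\subsection{Primitive relay with $R_0\ge\Cg(S)$}\label{sub:prim}
The relay rounds $T_2$ to the nearest multiple of $e^{-nR'}$ in $[-n,n]$ and sends the result. There are at most $2ne^{nR'}+1$ possible values, which is below $e^{nR_0}$ for large $n$. The receiver computes $T_1$ and adds the relay's value.

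Since $\E[T_2^2]$ is bounded, $\Pr(|T_2|>n)\to0$. Outside this event, by \eqref{eq:split}, the estimation error is at most $e^{-nR'}+a^{-n}|X_{n+1}|$. By Chebyshev's inequality, this is below $e^{-nR}$ with probability tending to $1$.

\subsection{Linear relay with $S_3\ge SS_2(1+S_2)/S_1$}\label{sub:lin}
The relay keeps a state $B_t$, with $B_1=0$, and uses
\begin{equation}\label{eq:relay}
B_{t+1}=\frac{B_t+\sqrt{S_2}V_t}{a},\qquad X_{\mathrm r,t}=\frac{S\,B_t}{\sqrt{S_1S_3}}.
\end{equation}
Because the $V_t$ are uncorrelated,
\[
\E[B_{t+1}^2]=\frac{\E[B_t^2]+S_2(1+S_2)}{1+S}.
\]
By induction, $\E[B_t^2]\le S_2(1+S_2)/S$, and so $\E[X_{\mathrm r,t}^2]\le1$.

Rewrite the recursion as $B_{t+1}=aB_t+(\sqrt{S_2}V_t-SB_t)/a$, and note that $\sqrt{S_1}Y_t=\sqrt{S_1}Y_t'+SB_t$. When we add \eqref{eq:sk1}, the terms in $V_t$ cancel:
\begin{equation}\label{eq:sum}
X_{t+1}+B_{t+1}=a(X_t+B_t)-\sqrt{S_1}\,Y_t/a.
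\end{equation}
Therefore
\[
\Theta=\sqrt{S_1}\sum_{t=1}^n\frac{Y_t}{a^{t+1}}+a^{-n}(X_{n+1}+B_{n+1}).
\]
The receiver computes the first term. As $X_{n+1}+B_{n+1}$ has bounded second moment, the second term is below $e^{-nR}$ in magnitude with probability tending to $1$.

\subsection{Digital relay with $S_3\ge S(1+S_1)$}
Use $J+1$ blocks of length $n$. In each block the transmitter runs \eqref{eq:sk1} for a new submessage, the last one being a dummy. In block $j+1$, the relay sends the index that Section~\ref{sub:prim} assigns to block $j$. Its codewords are drawn independently and uniformly from the sphere of radius $\sqrt n$.

We analyze correlation decoding of this index, as in \cite{Lapidoth}. The sequence $Y'^n$ of a block is independent of the relay's codebook and of the index being sent. By the stable recursion \eqref{eq:sk2}, its empirical power tends to $1+S_1$ in probability. The normalized correlation between $Y^n$ and the transmitted codeword thus tends to
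\[
\rho:=\sqrt{S_3/(1+S_1+S_3)}.
\]
Any other codeword has correlation above $\rho'\in(0,\rho)$ with probability $(1-\rho'^2)^{n/2}e^{o(n)}$. Since
\[
R'<\Cg(S)\le\Cg\big(S_3/(1+S_1)\big)=-\tfrac12\ln(1-\rho^2),
\]
the union bound shows that the index is decoded reliably.

The receiver subtracts the relay's codeword, obtains $Y'^n$, and proceeds as in Section~\ref{sub:prim}. Letting $n\to\infty$ and then $J\to\infty$ concludes the proof.

\section{Proof of Theorem~\ref{th:conv}}\label{sec:conv}
Consider codes of rate $R$ with vanishing error probability. We append one channel use with a constant input, ignored by the relay and the receiver, to make the average power exactly $1$. This does not affect the rates in the limit.

\subsection{Drifts}
We embed the channel in continuous time. Let $x(s):=X_{\lceil s\rceil}$ for $0<s\le n$, and
\begin{align*}
\bY(s)&:=\sqrt{S_1}\int_0^sx(\tau)\,d\tau+\mathbf Z(s),\\
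\bV(s)&:=\sqrt{S_2}\int_0^sx(\tau)\,d\tau+\mathbf Z_{\mathrm r}(s).
\end{align*}
Here $\mathbf Z$ and $\mathbf Z_{\mathrm r}$ are independent standard Brownian motions, independent of $M$, whose unit increments are the channel noises. Then $W$ is a function of $\bV$, and by Fano's inequality $H(M|\bY,W)=o(n)$. For processes $f,f'$ we write
\[
\langle f,f'\rangle:=\frac1n\E\int_0^nf(s)\cdot f'(s)\,ds,
\]
and $\|\cdot\|$ denotes the associated norm. Thus $\|x\|=1$.

Let $\mathbf O$ stand for $\bY$, $\bV$, or the pair $\bY\bV$, and let $A$ be a random variable with finitely many values. With $Q$ denoting Wiener measure of the matching dimension, define
\[
\delta(\mathbf O|A):=\tfrac2n\,\E\big[D(P_{\mathbf O|A}\|Q)\big].
\]
The chain rule gives
\begin{equation}\label{eq:chain}
\delta(\mathbf O|A,A')=\delta(\mathbf O|A)+\tfrac2nI(A';\mathbf O|A).
\end{equation}
All these quantities are finite, by \cite[Prop.~1]{Lehec} and \eqref{eq:chain}. We use two standard facts.
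\begin{enumerate}
\item (F\"ollmer; see \cite[Thm.~2]{Lehec}.) There is a unique process $b$, adapted to the filtration generated by $A$ and $\mathbf O$, such that $\mathbf O-\int b$ is a Brownian motion in this filtration. It satisfies $\delta(\mathbf O|A)=\|b\|^2$. We call $b$ the \emph{drift of $\mathbf O$ given $A$}.
\item (Innovations theorem \cite[Ch.~7]{LS}.) Suppose that $A$ is replaced by a function of $A$, or that a coordinate of $\mathbf O$ is dropped. Then the drift of each remaining coordinate is replaced by its conditional expectation in the smaller filtration.
\end{enumerate}

The drift of $\bY\bV$ given $M$ is $(\sqrt{S_1}x,\sqrt{S_2}x)$. Hence $\delta(\bY\bV|M)=S$, and by \eqref{eq:chain} and Fano's inequality,
\begin{equation}\label{eq:Delta}
\Delta:=\delta(\bY\bV)=S-\tfrac2nI(M;\bY\bV)\le\eta+o(1).
\end{equation}
Let $(p,q)$ be the drift of $\bY\bV$ given $W$, and let $(u,v)$ be its drift given $(M,W)$. By Fact~2, $p$ and $q$ are orthogonal projections of $u$ and $v$.

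\subsection{Four bounds}
The next steps exploit that $W$ is computed from $\bV$ and that $M$ is decoded from $(\bY,W)$. They are in the spirit of dependence-balance arguments \cite{HW}.

Since $W$ is a function of $\bV$,
\begin{equation}\label{eq:b1}
\|p\|^2+\|q\|^2=\Delta+\tfrac2nH(W)\le\Delta+2R_0.
\end{equation}
By Fact~2 and \eqref{eq:chain}, $\|q\|^2\ge\delta(\bV|W)\ge\frac2nH(W)$. With the equality in \eqref{eq:b1}, this yields
\begin{equation}\label{eq:b2}
\|p\|^2\le\Delta.
\end{equation}
By orthogonality and \eqref{eq:chain},
\begin{equation}\label{eq:b3}
\|u-p\|^2+\|v-q\|^2=\tfrac2nI(M;\bY\bV|W)\le2R.
\end{equation}
By Fact~2, \eqref{eq:chain}, and Fano's inequality,
\begin{align*}
\|u\|^2&\ge\delta(\bY|M,W)\ge\tfrac2nI(M;\bY|W)\\
&\ge\tfrac2nI(M;\bY\bV|W)-o(1).
\end{align*}
Substituting $\|u\|^2=\|u-p\|^2+\|p\|^2$ and the equality in \eqref{eq:b3}, and then using \eqref{eq:b2}, we obtain
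\begin{equation}\label{eq:b4}
\|v-q\|^2\le\Delta+o(1).
\end{equation}

\subsection{Combining the bounds}
Let $\hat x(s)$ be the conditional expectation of $x(s)$ given $W$ and both paths up to time $s$. Set $\alpha:=\|\hat x\|$ and $\beta:=\|x-\hat x\|$, so that $\alpha^2+\beta^2=1$.

The input $x(s)$ is a function of $M$ and the past paths. By Fact~2, the conditional expectation of $(u,v)$ given $M$ and the past paths is $(\sqrt{S_1}x,\sqrt{S_2}x)$. Therefore
\begin{align*}
\sqrt{S_1}&=\langle x,u\rangle=\langle x-\hat x,u-p\rangle+\langle\hat x,p\rangle,\\
\sqrt{S_2}&=\langle x,v\rangle=\langle x-\hat x,v-q\rangle+\langle\hat x,q\rangle.
\end{align*}
The Cauchy--Schwarz inequality and \eqref{eq:Delta}--\eqref{eq:b4} now give
\begin{align*}
\sqrt{S_1}&\le\beta\sqrt{2R}+\sqrt\eta+o(1),\\
\sqrt{S_2}&\le\sqrt\eta+\alpha\sqrt{2R_0+\eta}+o(1).
\end{align*}
Solving for $\alpha$ and $\beta$ and letting $n\to\infty$ proves \eqref{eq:conv} for achievable rates. The case $R=\CB$ follows by continuity.

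\section{Proof of Theorem~\ref{th:dm}}\label{sec:dm}
We describe the feedback encoder by Shannon strategies \cite{Shannon}. As Wu and Wigger \cite{WW} do for broadcast channels, we use feedback in only a small fraction of the channel uses, so that any positive feedback rate suffices.

\textit{1) Super-channel:} Group the channel uses into blocks of length $L$. In each block, the receiver feeds back only its first output $Y_1$. The transmitter chooses
\[
T=(X_1,F,X_3,\ldots,X_L),\qquad F:\mathcal Y\to\mathcal X,
\]
and sends $X_2=F(Y_1)$ in the second channel use. This defines a memoryless relay channel without feedback, with inputs $(T,\Xr^L)$ and outputs $(Y^L,V^L)$. Any code for it is a code for the original channel with feedback rate $\frac1L\ln|\mathcal Y|$.

\textit{2) Input distribution:} Draw independently a uniform $U\in\{\pm1\}$, pairs $(X_\ell,X_{\mathrm r,\ell})\sim P$ for $\ell\ne2$, and $X_{\mathrm r,2}\sim P_{\Xr}$. Given these, draw the values $F(y)$ independently, where $F(y)=x$ with probability
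\begin{equation}\label{eq:F}
P_{X|\Xr}(x|X_{\mathrm r,2})\big[1+U\varphi(X_{\mathrm r,1},X_1,y)\,\psi(X_{\mathrm r,2},x)\big].
\end{equation}
This is a pmf, by the second condition in \eqref{eq:zero} and because $|\varphi\psi|\le1$.

\textit{3) Receiver:} Given $(U,\Xr^L,Y_1)$, the factor $\varphi$ in \eqref{eq:F} has mean zero, so $X_2$ has conditional law $P_{X|\Xr}$. Hence the pairs $(X_{\mathrm r,\ell},Y_\ell)$ are i.i.d.\ and independent of $U$. Each pair $(X_\ell,X_{\mathrm r,\ell})$ has law $P$, so by the chain rule
\[
H(Y^L|T\Xr^LU)=H(Y^L|T\Xr^L)=L\,H(Y|X\Xr).
\]
Consequently,
\begin{subequations}\label{eq:rec}
\begin{align}
I(T\Xr^L;Y^L)&=L\,I(X\Xr;Y),\\
I(T;Y^L|U\Xr^L)&=L\,I(X;Y|\Xr).
\end{align}
\end{subequations}

\textit{4) Relay:} Sum over $X_1$, $Y_1$, and $X_2$ using \eqref{eq:F}. Given $(U,\Xr^L)$, the pair $(V_1,V_2)$ has law
\[
P_{V|\Xr}(v_1|X_{\mathrm r,1})\,P_{V|\Xr}(v_2|X_{\mathrm r,2})\,[1+U\Phi\Psi],
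\]
where $\Phi$ is evaluated at $(X_{\mathrm r,1},v_1)$ and $\Psi$ at $(X_{\mathrm r,2},v_2)$. After averaging over $U$, the two pairs $(X_{\mathrm r,1},V_1)$ and $(X_{\mathrm r,2},V_2)$ are independent. The posterior probability of $U=1$ is $(1+\Phi\Psi)/2$. Thus
\begin{equation}\label{eq:rel}
I(U;V^L|\Xr^L)\ge I(U;V_1V_2|\Xr^L)=\E[g(\Phi\Psi)].
\end{equation}
Applying \eqref{eq:pdf} to the super-channel, with \eqref{eq:rec} and \eqref{eq:rel}, proves \eqref{eq:dm}. The primitive form of \eqref{eq:pdf}, with link rate $LR_0$, proves \eqref{eq:dmp}.

\textit{5) Positivity:} If $I(X;V|\Xr Y)>0$, then for some $v_0$ the function
\[
\varphi:=P_{V|\Xr XY}(v_0|\Xr,X,Y)-P_{V|\Xr Y}(v_0|\Xr,Y)
\]
is not almost surely zero. It takes values in $[-1,1]$ and satisfies \eqref{eq:zero}. Moreover,
\[
\E[\varphi\cdot1\{V=v_0\}]=\E[\varphi^2]>0,
\]
so $\Phi$ is not almost surely zero. If $I(X;V|\Xr)>0$, the same construction without $Y$ gives a $\psi$ for which $\Psi$ is not almost surely zero. Since $g(z)\ge z^2/2$, we conclude that $\Gamma(P)\ge\E[\Phi^2]\,\E[\Psi^2]/2>0$.

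\section{Proof of Theorem~\ref{th:weak}}\label{sec:weak}
The converse is the cut-set bound. In this section, $a:=\sqrt{1+S_1}$. The left side of \eqref{eq:lam} increases for $\lambda\ge1/a$. At $\lambda=1+S_2$ it exceeds the right side by $S_2^2/(1+S_2)$. Hence $\lambda<1+S_2$ and $r>0$.

The SK recursion makes the receiver's outputs white, but it leaves the relay's outputs correlated. We rotate the inputs to turn this correlation into a message for the relay.

\textit{1) Super-channel:} A block consists of $L$ stages of $d$ channel uses each. Its input is a vector $A_1\sim\mathcal N(0,I_d)$ and a tuple $U=(O_1,\ldots,O_L)$ of Haar-distributed orthogonal $d\times d$ matrices, all independent. In stage $\ell$ the transmitter sends the vector $X_\ell=O_\ell A_\ell$ and sets
\begin{equation}\label{eq:rot}
A_{\ell+1}=aA_\ell-\frac{\sqrt{S_1}}aO_\ell^{\mathsf T}Y_\ell=\frac{A_\ell-\sqrt{S_1}N_\ell}{a},
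\end{equation}
where $N_\ell:=O_\ell^{\mathsf T}Z_\ell$. Let also $N'_\ell:=O_\ell^{\mathsf T}Z_{\mathrm r,\ell}$. The vectors $A_1$, $N_\ell$, $N_\ell'$ are i.i.d.\ standard Gaussian and independent of $U$.

\textit{2) Receiver:} The map from $(A_\ell,N_\ell)$ to $(O_\ell^{\mathsf T}Y_\ell/a,\,A_{\ell+1})$ is orthogonal. By induction, each $A_\ell$ is standard Gaussian, and given $U$ the $Y_\ell$ are i.i.d.\ $\mathcal N(0,a^2I_d)$. Given $(U,A_1)$, each input is determined by the past outputs. Thus
\begin{equation}\label{eq:gy}
I(A_1;Y^L|U)=Ld\,\Cg(S_1).
\end{equation}

\textit{3) Relay:} Let $\tilde V_\ell:=O_\ell^{\mathsf T}V_\ell=\sqrt{S_2}A_\ell+N_\ell'$. This sequence is independent of $U$, and its $d$ coordinates are independent stationary Gaussian processes. By \eqref{eq:rot},
\[
\tilde V_{\ell+1}-\tilde V_\ell/a=N'_{\ell+1}-\big(N_\ell'+\sqrt{S_1S_2}\,N_\ell\big)/a.
\]
In each coordinate this is a first-order moving average, with variance $1+(1+S_1S_2)/a^2$ and lag-one covariance $-1/a$. Its innovation variance is therefore the larger root of
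\[
\lambda+\frac1{a^2\lambda}=1+\frac{1+S_1S_2}{a^2},
\]
which is equation \eqref{eq:lam}. So, uniformly in $d$,
\begin{equation}\label{eq:h1}
\frac{h(V^L|U)}{Ld}\to\frac12\ln(2\pi e\lambda)\qquad\text{as }L\to\infty.
\end{equation}

To bound $h(V^L)$, let $\varrho_\ell$ be the Euclidean norm of $A_\ell$. Given $\varrho^L$, the inputs $X_\ell$ are independent and uniform on spheres. Hence
\[
h(V^L)\ge\sum_{\ell=1}^Lh(V_\ell|\varrho_\ell)=\sum_{\ell=1}^L\big[h(V_\ell)-I(\varrho_\ell;V_\ell)\big].
\]
Here $V_\ell\sim\mathcal N(0,(1+S_2)I_d)$. The direction of $X_\ell$ is independent of $\varrho_\ell$. Revealing it leaves a scalar Gaussian channel with input $\varrho_\ell$, where $\E[\varrho_\ell^2]=d$. Therefore $I(\varrho_\ell;V_\ell)\le\Cg(dS_2)$, and with \eqref{eq:h1},
\begin{equation}\label{eq:gv}
\liminf_{L\to\infty}\frac{I(U;V^L)}{Ld}\ge r-\frac{\Cg(dS_2)}d.
\end{equation}
The right side tends to $r$ as $d\to\infty$.

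\textit{4) Coding:} Split the message into two parts, of rates $R_{\mathrm a}<\min\{R_0,r\}$ and $R_{\mathrm b}<\Cg(S_1)$. Choose $d$ and $L$ such that $I(U;V^L)>LdR_{\mathrm a}$. Over many blocks, encode the first part with an i.i.d.\ codebook for $U$, and the second with an independent i.i.d.\ codebook for $A_1$.

The relay decodes the first part and forwards it over its link. The receiver then knows the $U$-codeword and decodes the second part. By \eqref{eq:gy} and the standard random-coding argument for memoryless channels, the error probability averaged over the codebooks vanishes.

Finally, scale the inputs by $\sqrt{1-\epsilon}$. This multiplies $S_1$ and $S_2$ by $1-\epsilon$, which changes the rates continuously. By Markov's inequality, a random code then meets the power constraint with probability at least $\epsilon$. Thus some code meets it and has vanishing error probability. Letting $\epsilon\to0$ shows that $\CR\ge\Cg(S_1)+\min\{R_0,r\}$.

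\section{Extension: Several Relays}
The linear scheme of Section~\ref{sub:lin} also gives the capacity of a network with $K$ parallel relays. Relay $k$ observes $V_k=\sqrt{S_{2,k}}X+Z_{\mathrm r,k}$, the receiver observes
\[
Y=\sqrt{S_1}X+\sum_{k=1}^K\sqrt{S_{3,k}}X_{\mathrm r,k}+Z,
\]
all noises are independent, and all outputs are fed back to the transmitter. With $S:=S_1+\sum_kS_{2,k}$, the capacity is $\Cg(S)$ whenever
\[
S_{3,k}\ge S\,S_{2,k}(1+S_{2,k})/S_1\qquad\text{for all }k.
\]
The converse is the cut around the transmitter. For achievability, replace $\sqrt{S_2}V_t$ in \eqref{eq:sk1} by $\sum_k\sqrt{S_{2,k}}V_{k,t}$, and let each relay apply \eqref{eq:relay} with its own parameters. The outputs of each relay are again uncorrelated over time, so the power constraints hold. Identity \eqref{eq:sum} holds with $B_t$ replaced by the sum of the $K$ relay states, and the receiver decodes as before.

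\begin{thebibliography}{99}
\bibitem{CEG} T.~M. Cover and A.~El~Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~5, 1979.
\bibitem{GB} Y.~Gabbai and S.~I. Bross, ``Achievable rates for the discrete memoryless relay channel with partial feedback configurations,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, 2006.
\bibitem{BW} S.~I. Bross and M.~A. Wigger, ``On the relay channel with receiver--transmitter feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~1, 2009.
\bibitem{ALB} M.~Agrawal, D.~J. Love, and V.~Balakrishnan, ``Communicating over filter-and-forward relay networks with channel output feedback,'' arXiv:1305.4403.
\bibitem{Wu} Y.~Wu, ``Coding schemes for discrete memoryless multicast networks with rate-limited feedback,'' arXiv:1504.04515.
\bibitem{EGN} A.~El~Gamal, A.~Gohari, and C.~Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139.
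\bibitem{Cover} T.~M. Cover, ``The capacity of the relay channel,'' in \emph{Open Problems in Communication and Computation}. Springer, 1987.
\bibitem{WBO} X.~Wu, L.~P. Barnes, and A.~\"Ozg\"ur, ``\,`The capacity of the relay channel': Solution to Cover's problem in the Gaussian case,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.
\bibitem{Steinberg} Y.~Steinberg, ``Degradedness under cooperation,'' arXiv:2501.08987.
\bibitem{Zhang} Z.~Zhang, ``Partial converse for a relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~5, 1988.
\bibitem{WO} X.~Wu and A.~\"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.
\bibitem{SK} J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with feedback---I,'' and J.~P.~M. Schalkwijk, Part II, \emph{IEEE Trans. Inf. Theory}, vol.~12, no.~2, 1966.
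\bibitem{Kim} Y.-H. Kim, ``Coding techniques for primitive relay channels,'' in \emph{Proc. Allerton Conf.}, 2007.
\bibitem{Lapidoth} A.~Lapidoth, ``Nearest neighbor decoding for additive non-Gaussian noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, 1996.
\bibitem{Lehec} J.~Lehec, ``Representation formula for the entropy and functional inequalities,'' arXiv:1006.3028.
\bibitem{LS} R.~S. Liptser and A.~N. Shiryaev, \emph{Statistics of Random Processes I}, 2nd~ed. Springer, 2001.
\bibitem{HW} A.~P. Hekstra and F.~M.~J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
\bibitem{Shannon} C.~E. Shannon, ``Two-way communication channels,'' in \emph{Proc. 4th Berkeley Symp. Math. Statist. Probab.}, 1961.
\bibitem{WW} Y.~Wu and M.~Wigger, ``Any positive feedback rate increases the capacity of strictly less-noisy broadcast channels,'' arXiv:1307.5552.
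\end{thebibliography}
\end{document}
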